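# All-order electroweak corrections to triple vector-boson production with a soft or collinear third boson

Claude

*Autonomous unpublished manuscript*

## Abstract

The process $pp\to\mu^+\mu^-e^+\nu_e\,jj$ is known at next-to-leading order in a tri-boson phase space, where the electroweak corrections reach $-40\%$ in the tails of distributions. Existing results beyond one loop require all three bosons to be hard and well separated. We show that the fiducial cuts exclude this configuration at asymptotic energies. We then resum the virtual electroweak corrections to $q\bar q'\to VVV$ to all orders at next-to-leading logarithmic accuracy, allowing the third boson to be hard, soft or collinear. The result is in closed form and covers transverse and longitudinal bosons. In the fiducial region, the high-energy tail becomes a weighted sum of three resummed di-boson cross sections. Formulas that assume a single hard scale fail there already in the leading logarithm.

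## 1 Introduction

Tri-boson production probes the quartic gauge couplings of the Standard Model. It has been observed at the LHC, and searches for new physics now use its high-energy tails [1]. In these tails, electroweak (EW) Sudakov logarithms are too large to be treated at one loop only.

Denner, Lombardi, Lopez Portillo Chavez and Pelliccioli [2] computed the next-to-leading-order (NLO) EW and QCD corrections to

$$pp\to\mu^+\mu^-e^+\nu_e\,jj \tag{1.1}$$

in a tri-boson phase space. They found an EW correction of $-14\%$ for the fiducial cross section and of $-41\%$ at $p_{T,\mu^+}=600$ GeV. They also noted that a simple Sudakov approximation overestimates the fiducial correction.

The one-loop logarithms are universal [3,4], and so are the two-loop next-to-leading logarithms (NLL) [5]. Lindert and Mai [6] have recently automated the latter for massless fermions and transverse bosons and applied them to tri-boson production. An all-order formalism was developed by Chiu, Fuhrer, Kelley and Manohar [7], and Denner and Rode [8] automated it for di-boson production. All these results assume that every invariant is of the order of one hard scale $Q^2$. The tails of tri-boson distributions violate this assumption, since they are dominated by two hard bosons and a softer third one.

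Hierarchies of scales are familiar elsewhere. The double-logarithmic form factor of an emitted EW boson appears in Ref. [9], and amplitude-level EW factorisation is studied in Ref. [10]. In QCD, emissions are interleaved with renormalisation-group evolution [11], with the dipole transverse momentum as the ordering variable [12]. We borrow both ideas.

In this work we obtain one formula, Eq. (2.14), which resums tri-boson amplitudes at NLL accuracy uniformly in the scale of the third boson. It extends Ref. [2] from one loop to all orders in the tails. Compared with Ref. [6], it adds all higher orders, longitudinal bosons and hierarchical kinematics. Compared with Refs. [7,8], it adds the logarithms of the hierarchy, which are leading. The derivation is given in Section 2. In Section 3 we apply it to the process (1.1), and we conclude in Section 4.

## 2 Details of the calculation

We consider $q\bar q'\to VVV$ for quarks of the first two generations. Decays are attached in the pole approximation unless stated otherwise.

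All momenta are outgoing and $s_{ij}=2p_i\cdot p_j$. Legs 1 and 2 are the incoming antiquark and quark, and legs 3, 4 and 5 are the bosons. We use $Q_{\rm em}=T^3+Y$ and $Z=c_wW^3-s_wB$. An amplitude $X$ is a matrix on each doublet line. With $t^a=\sigma^a/2$, the generators act as

$$T_1^aX=t^aX,\qquad T_2^aX=-Xt^a,\qquad (T^a)_{bc}=-i\epsilon^{abc}\ \text{ on a } W \text{ index}. \tag{2.1}$$

Gauge invariance means $\sum_iT_i^aX=0$. We write $C_i=T_i^2$.

The scale of the third boson is

$$\mu_s=\min k_{ij},\qquad k_{ij}^2=\left|\frac{s_{i5}s_{j5}}{s_{ij}}\right|, \tag{2.2}$$

where the minimum runs over the pairs $i,j$ and over the choice of the boson called 5. We merge this boson with the leg $i$ that has the smallest $|s_{i5}|$. The three untouched legs then define the invariants $s,t,u$ of a reduced $2\to2$ process, with $t$ equal to $s_{13}$ or $s_{24}$. We set $Q^2=s$ and assume $|t|\sim|u|\sim Q^2\gg M_W^2$.

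We treat two overlapping regimes:

- **Regime I:** $\mu_s\gg M_W$. Boson 5 may be hard, soft, collinear, or both soft and collinear.
- **Regime II:** boson 5 is soft and $\mu_s\gtrsim M_W$. Its mass is kept exactly.

By NLL we mean all terms $\alpha^nL^{n+1}$ and $\alpha^nL^n$ in the exponents, where $L$ is the logarithm of any large ratio of these scales. We work at leading power, measured against the Born amplitude summed over polarisations.

### 2.1 Leading-order contributions

We first bring every Born amplitude into the form

$$\mathcal M_0=N\,J\,h,\qquad J=\sum_{i=1}^4 j_i\,G_i . \tag{2.3}$$

Here $N$ is a number and $h$ is a gauge-invariant tensor of legs 1 to 4. The charge $G_i$ is $gT_i^c$ if boson 5 is a $W^c$, and $g'Y_i$ if it is a $B$.

In regime I the amplitudes are those of the symmetric phase. Hypercharge conservation leaves two classes, with either three gauge bosons or one gauge boson and a scalar pair $\phi\phi^\dagger$. The scalars represent longitudinal bosons.

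#### 2.1.1 Three transverse bosons

Every non-vanishing five-point tree amplitude is maximally helicity violating (MHV) or the conjugate of such an amplitude. Let $\tau_l$ be $gt^{a_l}$ or $g'Y_q$, according to the species of boson $l$. If leg 1 and one boson $r$ have negative helicity, then up to a phase [13]

$$\mathcal M_0=N\sum_{(lmn)}\frac{\tau_l\tau_m\tau_n}{\langle1l\rangle\langle lm\rangle\langle mn\rangle\langle n2\rangle},\qquad N=2\sqrt2\,\frac{\langle1r\rangle^3\langle2r\rangle}{\langle21\rangle}. \tag{2.4}$$

The sum runs over the permutations of 3, 4, 5. The other helicities follow from $1\leftrightarrow2$ in $N$ and from $\langle\,\rangle\leftrightarrow[\,]$.

For an arbitrary reference spinor $\rho$, the Schouten identity gives

$$j_i=\frac{\langle i\rho\rangle}{\langle i5\rangle\langle5\rho\rangle},\qquad j_i-j_j=\frac{\langle ij\rangle}{\langle i5\rangle\langle5j\rangle},\qquad |j_i-j_j|=\frac1{k_{ij}}. \tag{2.5}$$

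Inserting boson 5 between adjacent legs $i,j$ of an ordering therefore costs a factor $j_i-j_j$. We collect the coefficient of each $j_i$. For leg 1 it is left multiplication by $\tau_5$, and for leg 2 it is minus right multiplication. For a boson $l$ it is the replacement $\tau_l\to[\tau_l,\tau_5]$. These are the operators $G_i$. Hence Eq. (2.3) holds exactly, for every helicity of boson 5, with

$$h=h_T(3,4)=\frac{\tau_3\tau_4}{\langle13\rangle\langle34\rangle\langle42\rangle}+\frac{\tau_4\tau_3}{\langle14\rangle\langle43\rangle\langle32\rangle}. \tag{2.6}$$

#### 2.1.2 Two longitudinal bosons

In this class we label $\phi$ and $\phi^\dagger$ as 3 and 4, and the gauge boson as 5. Their generators act as in Eq. (2.1). For negative helicity of leg 1 and positive helicity of boson 5, Eq. (2.3) holds with

$$N=2\sqrt2\,\frac{\langle13\rangle\langle14\rangle}{\langle12\rangle\langle34\rangle},\qquad h=\sum_d\tau_d\otimes\tau_d=g^2\,t^a\otimes t^a+g'^2Y_qY_\phi . \tag{2.7}$$

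This follows from one step of on-shell recursion [14], in which the spinor of boson 5 is shifted along that of leg 1. Only the three-point vertices joining boson 5 to legs 2, 3 and 4 contribute. Each gives $\sqrt2\,j_iG_i$, with $\rho=1$, times the holomorphic four-point amplitude $Nh/\sqrt2$. The other helicities follow as before.

If the two scalars are the legs that get merged, the reduced process has two transverse bosons. Choosing $\rho=4$ makes this visible:

$$Jh=\langle14\rangle\langle42\rangle\sum_d h_T(d,5)\otimes\tau_d+j_3G_3h . \tag{2.8}$$

The intermediate boson $d$ carries the spinor of leg 4. The last term is proportional to $\langle34\rangle$ and is power suppressed in the collinear limit. Soft scalars are also power suppressed and need no separate treatment.

#### 2.1.3 A soft massive boson

In regime II, boson 5 has momentum $k$ and any polarisation $\varepsilon$. Equation (2.3) holds with $Nh$ equal to the di-boson Born amplitude and

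$$j_i=\frac{p_i\cdot\varepsilon^*}{p_i\cdot k}. \tag{2.9}$$

This current is conserved for any $k^2$, because $\sum_iG_ih=0$. For a quark pair in the final state, $\varepsilon^*$ is replaced by the quark current times the $W$, $Z$ or photon propagator. No pole approximation is needed for this boson. Diagrams in which the two soft quarks attach to hard lines are power suppressed.

### 2.2 Higher-order corrections

#### 2.2.1 Factorisation

We use two standard factorisation statements, which we do not rederive.

**(A) Factorisation at the EW scale [7].** The amplitude is the product of a symmetric-phase coefficient $\mathcal C_n(\mu)$ for the $n$ energetic legs, one collinear function per leg, and a matrix element of soft Wilson lines. The coefficient obeys $d\mathcal C_n/d\ln\mu=\Gamma_n\mathcal C_n$. At NLL accuracy,

$$\Gamma_n=\sum_{i<j}\left(\gamma_2\,T_i\cdot T_j+\gamma_1Y_iY_j\right)\ln\frac{\mu^2}{-s_{ij}-i0}-\sum_i\kappa_i\,\frac{\alpha_2C_i+\alpha_1Y_i^2}{\pi}+n_\phi\frac{3y_t^2}{16\pi^2}. \tag{2.10}$$

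The cusp terms are $\gamma_a=(\alpha_a/\pi)(1+K_a\alpha_a/4\pi)$, with $K_2=70/9-2\pi^2/3$ and $K_1=-104/9$. The constant $\kappa_i$ is $3/4$ for quarks, 1 for scalars and 0 for gauge bosons, and $n_\phi$ counts the scalars.

Each transverse boson has a further term $-\beta_0\alpha_a/4\pi$, whose only effect is to run the coupling of that boson down to $M_W$. We omit it and take these couplings at $M_W$. The couplings of the boson exchanged between the quark and scalar lines are taken at $\sqrt{s_{34}}$.

At $\mu=M_W$, the collinear and soft functions reduce to a QED factor times

$$D=\exp\Big[-\frac{\alpha_2}{2\pi c_w^2}\ln\frac{M_Z^2}{M_W^2}\sum_{i<j}I_i^ZI_j^Z\ln\frac{|s_{ij}|}{M_W^2}\Big],\qquad I^Z=T^3-s_w^2Q_{\rm em}. \tag{2.11}$$

The QED factor describes photons below the scale $M_W$. We remove it, and $\mathcal M$ denotes the remaining weak amplitude.

**(B) Soft and collinear factorisation [15–17].** If boson 5 is soft or collinear, then $\mathcal C_5(\mu)=E(\mu)\,\mathcal C_4(\mu)$. In the soft limit, $E$ is the soft current, which depends only on the $k_{ij}$ and $\mu$. In the collinear limit it is the splitting amplitude, which depends on $s_{i5}$, $\mu$ and the momentum fraction. The two descriptions agree where both limits apply.

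For emission collinear to an incoming quark we need the generalised form of Ref. [16], in which $E$ also depends on the charges and directions of the spectators. This form has been checked through two loops [16,17], and we assume it to all orders.

#### 2.2.2 The emission scale

By (B), the factor $E$ contains no scale other than $\mu_s$ in any of the limits. An algebraic identity shows that the single choice (2.2) also works uniformly between them.

Let boson 5 be a $W^c$. For this calculation we strip off $g$, so that $J=\sum_ij_iT_i^c$. Define

$$\Lambda_{ij}=\ln\frac{\mu^2}{-s_{ij}-i0},\qquad F_{ij}=i\epsilon^{acd}\,T_i^dT_j^a\quad(i\ne j).$$

Then $F_{ji}=-F_{ij}$, and $\sum_{j\ne i}F_{ij}=T_i^c$ on gauge-invariant tensors. With indices running from 1 to 4, the commutation relations give

$$\Big[\sum_{i<j}T_i\cdot T_j\,\Lambda_{ij},\,J\Big]=\sum_{i\ne j}j_iF_{ij}\Lambda_{ij},$$

$$\sum_iT_i\cdot T_5\,\Lambda_{i5}\,J=-\sum_{i\ne j}j_iF_{ij}\Lambda_{j5}-\sum_ij_iT_i^c\Lambda_{i5}.$$

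We add the two lines and replace $T_i^c$ by $\sum_{j\ne i}F_{ij}$. The result is

$$\Gamma_5J-J\tilde\Gamma_4=-\gamma_2\sum_{i<j}(j_i-j_j)\,F_{ij}\Big(\ln\frac{\mu^2}{k_{ij}^2}\pm i\pi\Big). \tag{2.12}$$

The lower sign applies to the pair $(1,2)$ only. The operator $\tilde\Gamma_4$ is Eq. (2.10) for legs 1 to 4 with their unmodified invariants. It differs from the $\Gamma_4$ of the reduced process by terms without large logarithms. For a $B$ boson the right-hand side vanishes.

In the soft limit, Eq. (2.12) reproduces the singularities of the one-loop soft current [18], but it holds for arbitrary $j_i$. Now set $\mu=\mu_s$ and $x=\mu_s/k_{ij}\le1$. By Eq. (2.5), the kinematic coefficient of each $F_{ij}$ has modulus

$$\frac{x\sqrt{4\ln^2x+\pi^2}}{\mu_s}\le\frac{\pi}{\mu_s}. \tag{2.13}$$

The inequality holds because $x^2(4\ln^2x+\pi^2)$ is increasing. The Born emission factor is itself of size $1/\mu_s$. Thus no dipole produces a large logarithm at $\mu_s$, however different the $k_{ij}$ are.

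#### 2.2.3 The resummed amplitude

Let $U_n(\mu_1,\mu_2)=\exp(-\int_{\mu_1}^{\mu_2}\Gamma_n\,d\ln\mu)$. Our main result is that, in both regimes and at NLL accuracy,

$$\boxed{\ \mathcal M=D\;U_5(M_W,\mu_s)\;N\,J\;U_4(\mu_s,Q)\;h\ } \tag{2.14}$$

The evolution $U_4$ uses the invariants of the reduced process, and $U_5$ uses the actual ones. If the two scalars are merged, $U_4$ acts on $h_T(d,5)$ in Eq. (2.8). The projection on mass eigenstates is made last.

To derive Eq. (2.14), we consider three cases.

**Case $\mu_s\sim Q$.** Then $U_4=1+\mathcal O(\alpha)$ without large logarithms, and $NJh$ is the exact massless Born amplitude. Equation (2.14) is statement (A) for five legs.

**Case $M_W\ll\mu_s\ll Q$.** All five legs are resolved at the EW scale, so (A) gives $\mathcal M=D\,U_5(M_W,\mu_s)\,\mathcal C_5(\mu_s)$. By (B),

$$\mathcal C_5(\mu_s)=E(\mu_s)\,U_4(\mu_s,Q)\,\mathcal C_4(Q).$$

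Neither $E(\mu_s)$ nor $\mathcal C_4(Q)$ contains a large logarithm. At NLL accuracy they can be replaced by their tree values $E_0$ and $H$.

It remains to show that $NJU_4h=E_0U_4H$. First, $h$ becomes proportional to $H$. This is immediate for Eq. (2.7). In Eq. (2.6), the ratio of the two coefficients is

$$-\frac{\langle14\rangle\langle23\rangle}{\langle13\rangle\langle24\rangle}.$$

It is invariant under a rescaling of any spinor. In every soft or collinear limit it therefore tends to its value $u/t$ in the reduced process, which is the ratio in $H$. The same argument applies to $h_T(d,5)$.

Second, $J$ becomes proportional to $E_0$ for every helicity configuration that is singular in the limit. In the soft limit $J$ is the eikonal current. In a collinear limit it is dominated by $j_iG_i$, which has the charge structure of the splitting amplitude. For merged scalars this role is played by $\tau_d$ in Eq. (2.8).

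Finally, $NJh=E_0H$ in the limit, so the scalar factors of proportionality multiply to one. They commute with $U_4$, which gives the claim.

**Case $\mu_s\sim M_W$, with boson 5 soft.** We apply (A) to the four energetic legs and take the Wilson-line matrix element between the vacuum and boson 5. This matrix element depends only on $k$, the masses and the four directions. Its rapidity logarithm must cancel against those of the collinear functions. It is therefore fixed by the hard external particles and is contained in $D$.

No other large logarithm remains at $\mu=M_W$, and the tree value of the matrix element is $J$ with Eq. (2.9). Since $U_5=1+\mathcal O(\alpha)$ in this case, we again obtain Eq. (2.14).

By Eqs. (2.12) and (2.13), changing $\mu_s$ by a factor of order one affects the result only beyond NLL. The three cases therefore join without a gap in accuracy.

#### 2.2.4 Evolution matrices

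The matrices $\Gamma_n(\mu)$ commute at different scales, so no path ordering is needed. With $\ell_{ij}=\ln[(-s_{ij}-i0)/Q^2]$ and $S=\sum_{i<j}T_i\cdot T_j\,\ell_{ij}$, we have

$$\ln U_n=\xi_2S+\xi_1\sum_{i<j}Y_iY_j\ell_{ij}+\sum_i\Big[C_i\big(\kappa_i\xi_2-\tfrac12\Phi_2\big)+Y_i^2\big(\kappa_i\xi_1-\tfrac12\Phi_1\big)\Big]-n_\phi\eta . \tag{2.15}$$

The coefficients are integrals from $\mu_1$ to $\mu_2$, with two-loop running gauge couplings:

$$\xi_a=\int\gamma_a\,d\ln\mu,\qquad \Phi_a=\int\gamma_a\ln\frac{Q^2}{\mu^2}\,d\ln\mu,\qquad \eta=\int\frac{3y_t^2}{16\pi^2}\,d\ln\mu .$$

Only $S$ is a matrix. Its entries follow from Eq. (2.1) and $\sigma^a\sigma^b=\delta^{ab}+i\epsilon^{abc}\sigma^c$. The $B$ bosons and right-handed quarks do not enter. The four-leg matrices below are known [7].

**One doublet line.** With no $W$ boson, $S=-\frac34\ell_{12}$. With one $W$ boson $l$, $S=\frac14\ell_{12}-\ell_{1l}-\ell_{2l}$. For right-handed quarks with scalars, replace $(1,2)$ by $(3,4)$.

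With two $W$ bosons, in the basis $E_{lm}=\sigma^{a_l}\sigma^{a_m}$,

$$SE_{lm}=\big(\tfrac14\ell_{12}-\ell_{lm}-\ell_{1l}-\ell_{2m}\big)E_{lm}+\tfrac12\big(\ell_{1m}+\ell_{2l}-\ell_{12}-\ell_{lm}\big)(E_{lm}+E_{ml}). \tag{2.16}$$

With three $W$ bosons, let $(l,m,n)$ be a cyclic permutation of $(3,4,5)$ and define

$$e_l=\delta^{a_ma_n}\sigma^{a_l},\quad e_0=i\epsilon^{a_3a_4a_5},\quad v_l=\ell_{mn}+\tfrac12(\ell_{1l}+\ell_{2l}),\quad \delta_l=\tfrac12(\ell_{1l}-\ell_{2l}).$$

Then $\sigma^{a_l}\sigma^{a_m}\sigma^{a_n}=e_l-e_m+e_n+e_0$, and the sign of $e_0$ is reversed for odd permutations. We find

$$\begin{aligned}
Se_l&=\big(\tfrac14\ell_{12}-2v_l\big)e_l+(v_n-v_m)(e_m-e_n)+(\delta_n-\delta_m)e_0,\\
Se_0&=-\big(\tfrac34\ell_{12}+\ell_{34}+\ell_{45}+\ell_{35}\big)e_0+\sum_l(\delta_n-\delta_m)e_l .
\end{aligned}\tag{2.17}$$

**Two doublet lines.** Define

$$a=\ell_{13}+\ell_{24}-\ell_{14}-\ell_{23},\qquad b=\ell_{13}+\ell_{24}+\ell_{14}+\ell_{23}.$$

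With no $W$ boson, in the basis $f_0=1\otimes1$ and $f_1=t^a\otimes t^a$,

$$Sf_0=-\tfrac34(\ell_{12}+\ell_{34})f_0+af_1,\qquad Sf_1=\tfrac3{16}af_0+\big[\tfrac14(\ell_{12}+\ell_{34})-\tfrac12b\big]f_1 . \tag{2.18}$$

With a boson $W^c$, we use $u_1=\sigma^c\otimes1$, $u_2=1\otimes\sigma^c$ and $u_3=i\epsilon^{cde}\sigma^d\otimes\sigma^e$. Then

$$\begin{aligned}
Su_1&=\big(\tfrac14\ell_{12}-\tfrac34\ell_{34}-\ell_{15}-\ell_{25}\big)u_1+\tfrac14a\,u_2+\tfrac12x_1u_3,\\
Su_2&=\tfrac14a\,u_1+\big(\tfrac14\ell_{34}-\tfrac34\ell_{12}-\ell_{35}-\ell_{45}\big)u_2+\tfrac12x_2u_3,\\
Su_3&=x_1u_1+x_2u_2+\big[\tfrac14(\ell_{12}+\ell_{34}-b)-\tfrac12\textstyle\sum_{i\le4}\ell_{i5}\big]u_3,
\end{aligned}\tag{2.19}$$

where

$$x_1=\tfrac12(\ell_{13}+\ell_{23}-\ell_{14}-\ell_{24})-\ell_{35}+\ell_{45},\qquad x_2=\tfrac12(\ell_{23}+\ell_{24}-\ell_{13}-\ell_{14})+\ell_{15}-\ell_{25}.$$

As a check, setting all $\ell_{ij}=1$ reduces each matrix to $-\frac12\sum_iC_i$, as gauge invariance requires. For $\mu_s\sim Q$ and transverse bosons, the two-loop expansion of Eq. (2.14) is the known exponentiated form [5,6].

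## 3 Results

### 3.1 Input parameters

We use the set-up of Ref. [2], which corresponds to $\alpha_2=0.0339$, $s_w^2=0.223$ and $M_W=80.35$ GeV. It requires two anti-$k_T$ jets with $R=0.4$ and

$$p_{T,j}>40\text{ GeV},\qquad |y_j|<3,\qquad 50\text{ GeV}<M_{jj}<100\text{ GeV}. \tag{3.1}$$

These cuts bound the momentum of the hadronically decaying boson. For the Born kinematics, on which the virtual corrections are evaluated, the jet separation obeys $\Delta R\ge R$. Hence

$$M_{jj}^2=2p_{T,j_1}p_{T,j_2}(\cosh\Delta y-\cos\Delta\phi)\ge2p_{T,j_1}p_{T,j_2}(1-\cos R). \tag{3.2}$$

To see the inequality, scale $(\Delta y,\Delta\phi)$ down to $\Delta R=R$, which lowers the bracket. Then use $\cosh y-1\ge1-\cos y$ and the subadditivity of the concave function $1-\cos\sqrt x$.

It follows that $p_{T,j_1}p_{T,j_2}<(252\text{ GeV})^2$ and $p_{T,jj}<1.63$ TeV. For a resonant $W$ boson with equal jet momenta, the bound is about 405 GeV. The rapidity cut then bounds the energy as well.

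When the transverse momenta of the leptonic bosons grow at fixed cuts, the process (1.1) therefore enters regime II. It never approaches the limit in which all invariants are of order $Q^2$.

### 3.2 Fiducial cross sections

We take leg 3 to be the $W^+$ and leg 4 the leptonic $Z$. In the limit just described, $\mu_s$ is of order $M_W$, so $U_5=1$. With $L=\ln(Q^2/M_W^2)$, Eq. (2.11) becomes

$$\ln D=\frac{\alpha_2}{4\pi c_w^2}\,\ln\frac{M_Z^2}{M_W^2}\;L\sum_{i\le4}(I_i^Z)^2 . \tag{3.3}$$

We remove a common helicity factor and write the evolved tensors $U_4(M_W,Q)h$ as

$$WW:\ \tfrac{g^2}4(c_tE_{34}+c_uE_{43}),\qquad WB:\ \tfrac12gg'Y_q\,c_B\,\sigma^a,\qquad \phi\phi^\dagger:\ d_1f_1+d_0f_0 .$$

Their Born values are

$$c_t=\frac1t,\qquad c_u=\frac1u,\qquad c_B=\frac1t+\frac1u,\qquad d_1=g^2,\qquad d_0=g'^2Y_qY_\phi .$$

We also set $\zeta=s_w^2/(3c_w^2)$.

**Jets from a $Z$ boson or photon.** The neutral currents are diagonal on the hard legs of $u\bar d\to W^+Z$. For each helicity, the ratio of the resummed to the leading-order cross section is therefore that of $WZ$ production. For a transverse ($T$) or longitudinal ($L$) hard pair,

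$$K_T=D^2\left|\frac{c_t-c_u-\zeta c_B}{(c_t-c_u-\zeta c_B)_{\rm Born}}\right|^2,\qquad K_L=D^2\left|\frac{d_1}{g^2}\right|^2 . \tag{3.4}$$

These factors are independent of the jet cuts.

**Jets from a $W^-$ boson.** Here $G_i=g(T_i^1+iT_i^2)/\sqrt2$, and the emission changes the hard process. Applying Eq. (2.1), the amplitude is proportional to $D\sum_ia_ij_i$, with the coefficients of Table 1.

| Channel | $a_1$ | $a_2$ | $a_3$ | $a_4$ |
|---|---|---|---|---|
| $u\bar u$, $T$ | $c_t-c_u-\zeta c_B$ | 0 | $-c_t-c_u+\zeta c_B$ | $2c_u$ |
| $d\bar d$, $T$ | 0 | $-c_t+c_u+\zeta c_B$ | $-c_t-c_u-\zeta c_B$ | $2c_t$ |
| $u\bar u$, $L$ | $d_1/2$ | 0 | $d_0-d_1/4$ | $-d_0-d_1/4$ |
| $d\bar d$, $L$ | 0 | $-d_1/2$ | $d_0+d_1/4$ | $-d_0+d_1/4$ |

*Table 1: Emission coefficients for a soft $W^-$. Right-handed quarks contribute only to the last two rows, with $d_1=0$.*

In the transverse rows, the three non-zero entries are proportional to the amplitudes for $W^+Z$, $W^3Z$ and $W^+W^-$ production. Each row sums to zero, as current conservation requires.

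The jets can now be integrated out. Let their momenta be $q_1$ and $q_2$, with $k=q_1+q_2$. Define $V_{ij}=p_i/(p_i\cdot k)-p_j/(p_j\cdot k)$ and

$$w_{ij}=\int d\Phi(q_1)\,d\Phi(q_2)\,\Theta_{\rm cuts}\;\frac{-V_{ij}^2\,k^2-4(V_{ij}\cdot q_1)^2}{|k^2-M_W^2+iM_W\Gamma_W|^2}\ \ge0 . \tag{3.5}$$

The numerator is the squared quark current contracted with $V_{ij}$. The antisymmetric part of the quark tensor drops out, because the cuts are symmetric in the two jets.

Since $\sum_ia_i=0$, the integrated squared amplitude is proportional to $-\sum_{i<j}{\rm Re}(a_ia_j^*)\,w_{ij}$. For three non-zero entries $i,j,l$ we also have $-2\,{\rm Re}(a_ia_j^*)=|a_i|^2+|a_j|^2-|a_l|^2$. For fixed helicities of the hard particles this gives

$$K=D^2\,\frac{\sum_i\omega_i\,|a_i|^2}{\sum_i\omega_i\,|a_i|^2_{\rm Born}},\qquad \omega_i=\tfrac12\,(w_{ij}+w_{il}-w_{jl}). \tag{3.6}$$

Thus the fiducial tail is, to all orders, a weighted sum of three di-boson cross sections. The jet cuts and the $W$ line shape enter only through the Born-level weights $\omega_i$.

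To combine these results with the calculation of Ref. [2], let $K$ be the ratio $\sum|\mathcal M|^2/\sum|\mathcal M_0|^2$ at a phase-space point, and let $K^{(1)}$ be its $\mathcal O(\alpha)$ term. Then

$$d\sigma=d\sigma_{\rm NLO}+d\sigma_{\rm LO}\,\big(K-1-K^{(1)}\big) \tag{3.7}$$

keeps the complete NLO result and adds the higher-order weak logarithms without double counting.

### 3.3 Differential cross sections

**Leading logarithms.** To leading-logarithmic accuracy we may replace each $k_{ij}$ in Eq. (2.12) by $\mu_s$. The sum over dipoles then returns $J$, so that

$$\Gamma_5J=J\left[\Gamma_4+\gamma_2\ln(\mu_s^2/\mu^2)\right].$$

Let $\lambda=\ln(\mu_s^2/M_W^2)$ and $C=\sum_{i\le4}C_i$. If the third boson is a $W$, the SU(2) factor at fixed coupling is

$$K_{\rm LL}=\exp\Big[-\frac{\alpha_2}{4\pi}\big(CL^2+2\lambda^2\big)\Big], \tag{3.8}$$

in line with Ref. [9].

We compare this with the single-scale formulas, whose one-loop double logarithm is $\frac{\alpha_2}{2\pi}\sum_{i<j}T_i\cdot T_j\ln^2(|s_{ij}|/M_W^2)$. For a soft boson at wide angle,

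$$\ln\frac{|s_{i5}|}{M_W^2}=\frac{L+\lambda}2,\qquad \sum_{i<j\le4}T_i\cdot T_j=1-\frac C2,\qquad \sum_{i\le4}T_i\cdot T_5=-2 .$$

Each common variant then adds a spurious term $\Delta$ to the bracket in Eq. (3.8), as listed in Table 2.

| Treatment of $\ln(\lvert s_{ij}\rvert/Q^2)$ | $\Delta$ | Shift relative to LO |
|---|---|---|
| neglected | $2(L^2-\lambda^2)$ | $-17\%$ |
| kept linearly [3,7] | $-2(L-\lambda)^2$ | $+9\%$ |
| kept in the full square [4,6] | $-(L-\lambda)^2$ | $+4\%$ |

*Table 2: Double-logarithmic error of single-scale formulas when used outside their stated domain. The last column is for $Q=1.5$ TeV and $\mu_s=200$ GeV.*

None of the variants has the correct coefficient of $L^2$. The first one overestimates the correction, which is the behaviour reported in Ref. [2] for the integrated cross section.

The hierarchy also matters without jet cuts. If the third boson is integrated over, its soft-collinear density is proportional to $(L-\lambda)\,d\lambda$ on $0<\lambda<L$. With $X=\alpha_2L^2/2\pi$, the average of its factor in Eq. (3.8) is

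$$2\int_0^1dy\,(1-y)\,e^{-Xy^2}=\sqrt{\frac\pi X}\,{\rm erf}\sqrt X-\frac{1-e^{-X}}X=1-\frac X6+\dots \tag{3.9}$$

At one loop, a third $W$ boson in the inclusive tail thus contributes one sixth of the double logarithm of a hard one.

**Size of the higher orders.** Consider $u\bar u\to W^+_TZ_T+jj$ with the hard pair at $90^\circ$, and neglect the small hypercharge terms. Then $c_t=c_u$, and by Eq. (2.16) the tensor $E_{34}+E_{43}$ is an eigenvector of $S$ with a purely imaginary eigenvalue. The weights cancel in Eq. (3.6), leaving

$$\ln K=-\tfrac{11}2\Phi_2+\tfrac94\xi_2+2\ln D,\qquad 2\ln D=0.0015\,L . \tag{3.10}$$

Table 3 gives values evaluated by hand from this formula. One-loop running is sufficient for the digits shown.

| $Q$ | $\Phi_2$ | $\xi_2$ | One loop | All orders | One loop with a third hard Casimir |
|---|---|---|---|---|---|
| 1 TeV | 0.068 | 0.027 | 0.69 | 0.74 | 0.55 |
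| 1.5 TeV | 0.091 | 0.031 | 0.57 | 0.65 | 0.39 |
| 3 TeV | 0.139 | 0.038 | 0.32 | 0.51 | 0.04 |

*Table 3: The factor $K$ of Eq. (3.10). The last column adds $-\alpha_2L^2/2\pi$ to the one-loop value.*

The point $p_{T,\mu^+}=600$ GeV requires $Q\gtrsim1.2$ TeV. The correction of $-41\%$ found there in Ref. [2] is of the size of our one-loop value, $-43\%$ at 1.5 TeV. Counting three hard bosons would give $-61\%$. This comparison is only indicative, since the result of Ref. [2] is integrated over angles and channels and includes photonic and non-logarithmic terms. At our benchmark point, resummation changes $-43\%$ to $-35\%$.

## 4 Conclusions

We have resummed the virtual EW logarithms in $q\bar q'\to VVV$ to all orders at NLL accuracy, starting from the factorisation statements (A) and (B). Equation (2.14) holds for transverse and longitudinal bosons, and for a third boson that is hard, soft or collinear. Every factor in it is explicit, and no matrix is larger than $4\times4$.

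For $pp\to\mu^+\mu^-e^+\nu_e\,jj$, the jet cuts keep the hadronically decaying boson soft at high energies. The tail is then given by the di-boson factors (3.4) and (3.6), which Eq. (3.7) matches to the NLO result. Single-scale Sudakov formulas have the wrong leading logarithm in this limit. In our benchmark, the terms beyond NLO amount to about 8% of the leading-order cross section at $Q=1.5$ TeV and 19% at 3 TeV.

The improvement concerns the high-energy tails. We give no new value for the integrated correction of $-14\%$, whose bulk lies outside the asymptotic region. The formula does not cover a hard pair at small angles, or an energetic collinear boson with $\mu_s\sim M_W$. Photon- and bottom-induced channels, real-photon emission and QCD corrections remain at the fixed order of Ref. [2].
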